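\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof of the Lower Bound for\\ Parallel Randomized Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lenzen and Wattenhofer proved that a parallel algorithm which places $n$ balls
into $n$ anonymous bins with maximum load $L$, using $\BO(n)$ messages in total
and $\polylog n$ per node, needs $(1-o(1))\log^* n-\log^* L$ rounds. This holds
even if the algorithm is adaptive, forwards addresses, and sends messages of
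unbounded size. We give a short, self-contained proof. We confine the random
choices of the balls to $n/(2L)$ bins, where the algorithm must fail by the
pigeonhole principle. Its failures are caused by small groups of balls, and such
groups also occur, undisturbed, when the choices are not confined. The argument
yields the sharper bound $\log^* n-\log^* L-\BO(1)$, which for constant $L\geq 2$
is optimal up to an additive constant.
\end{abstract}

\section{Introduction}

When many clients select servers at the same time, they have to communicate in
order to keep out of each other's way. The parallel balls-into-bins problem of
Adler et al.~\cite{adler} asks how much communication this takes. There are $n$
balls and $n$ bins, which exchange messages in synchronous rounds until every
ball has chosen a bin. The bins are anonymous, so a ball that contacts a new bin
reaches a random one. One would like the number of rounds, the number of
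messages, and the maximum bin load to be small simultaneously.

Lenzen and Wattenhofer~\cite{lw11,lw16} showed that load two can be achieved in
$\log^* n+\BO(1)$ rounds with $\BO(n)$ messages. Their main result is a nearly
matching lower bound~\cite[Theorem~6.11]{lw11}: with $\BO(n)$ messages in total
and $\polylog n$ per node, load $L$ requires $(1-o(1))\log^* n-\log^* L$ rounds.

In this paper, we give a simpler proof of that theorem, in a stronger form. We
show that for
\begin{equation*}
t\leq \log^* n-\log^*\frac{CL}{1-\lambda}-9,
\end{equation*}
the probability of reaching load at most $L$ in $t$ rounds, with at most $Cn$
messages in total and $\lambda n$ per ball, is at most $2e^{-n/\log^2 n}$. Apart
from Markov's inequality, the only tool we use is the bounded differences
inequality.

The idea is as follows. We give each ball a quota of messages that grows roughly
exponentially from round to round, and we let a ball that ends up in an overloaded
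bin exceed its quota on purpose. Now suppose that all random choices happen to
fall into a fixed set of $n/(2L)$ bins. These bins have room for only $n/2$
balls, so whenever the algorithm is run on more than $n/2$ of the balls, some
quota is exceeded. Since information travels slowly, each violation is caused by
a small group of balls, and hence there must be many such groups. For a small
group, however, it is not very unlikely that its choices fall into the fixed set
by chance and that no other ball touches its bins. Thus many of these groups also
appear in the real execution, and together they send too many messages.

\section{Related Work}

Azar et al.~\cite{azar} proved that two random choices per ball reduce the
maximum load to $\BO(\log\log n)$ if the balls are placed one after another.
Adler et al.~\cite{adler} introduced the parallel problem and gave lower bounds
for non-adaptive algorithms, in which the balls select all their candidate bins
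in advance. Stemann~\cite{stemann} gave matching algorithms, and Even and
Medina~\cite{even} removed several assumptions from the lower bound. Adaptive
algorithms escape these bounds, and their complexity was determined by Lenzen and
Wattenhofer~\cite{lw11,lw16}. A lower bound of order $\log^* n$ had appeared
earlier in a model of hashing~\cite{gil}. Later work on concrete
parameters~\cite{bertrand} and on the heavily loaded case~\cite{lpy} quotes the
bound of Lenzen and Wattenhofer, and we know of no proof other than theirs. Our
comparisons and statement numbers refer to the full version~\cite{lw11}.

The proof in~\cite{lw11} rests on symmetry. It defines layered trees, in which
the degrees are prescribed for every round. It replaces the given algorithm by an
equivalent one that makes additional random choices, and shows by induction on the
rounds, with concentration bounds in each, that the new algorithm generates many
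layered trees. An isomorphism argument then shows that the balls in such a tree
cannot tell in which direction the root lies, so the root has a large expected
load. This is finally converted into a statement that holds with high
probability. We need none of these steps. The pigeonhole principle supplies the
bad configurations, and we never have to find out what they look like.

Several ingredients of our proof are borrowed. From~\cite{lw11} we take the
observation that forwarding addresses increases the radius of a node's view only
exponentially, as well as the use of message thresholds that grow like a tower.
Running a local algorithm on an unsolvable instance that locally resembles a
solvable one is the idea behind Linial's lower bound for coloring
trees~\cite{linial}. Kutten et al.~\cite{kutten}, in a lower bound for
deterministic leader election, run an algorithm on isolated subsets of the nodes
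and discard the subsets that send many messages, arguing that too many of them
would combine into an expensive execution. There an adversary wires the ports,
whereas our subsets have to become isolated by chance. Removing one element from
each bad subset is the usual deletion method~\cite[Chapter~3]{alon}.

Section~\ref{sec:basics} fixes notation. Section~\ref{sec:lower} contains the
model, the proof, and some remarks on its scope.

\section{Preliminary Statements}\label{sec:basics}

Logarithms are to base two. We set $\log^* x:=0$ for $x\leq 1$ and
$\log^* x:=1+\log^*(\log x)$ otherwise. An event occurs \emph{with high
probability (w.h.p.)} if its probability is at least $1-n^{-c}$, where $c>0$ is
an arbitrary fixed constant.

\begin{theorem}[Bounded Differences Inequality \cite{mcdiarmid}]\label{thm:bd}
Let $X$ be a function of finitely many independent random variables, such that
changing the $j$th variable changes $X$ by at most $c_j$. Then, for all $a>0$,
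\begin{equation*}
P\big[X\leq E[X]-a\big]\leq \exp\Big(-2a^2\Big/\sum\nolimits_j c_j^2\Big).
\end{equation*}
\end{theorem}

\section{Lower Bound}\label{sec:lower}

\subsection{Definitions}

There are $n$ balls and $n$ bins, together called \emph{nodes}. A round consists
of two \emph{steps}: first the balls send messages, then the bins do. Messages
have arbitrary size and arrive at the end of the step. After any round, a ball may
irrevocably \emph{commit} to a bin, and the \emph{load} of a bin is the number of
balls committed to it. The \emph{state} of a node consists of its identity, its
random bits, and its entire history. What a node sends in a step is a function of
its state before that step.

\begin{definition}[Acquaintance Algorithms]\label{def:model}
Each ball has $n$ \emph{ports}, which are matched with the bins by a hidden,
uniformly random bijection. These bijections are independent of each other and of
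all random bits. Initially, each node \emph{knows} only itself. A ball gets to
know a bin by sending a message through the port leading to it. The recipient of a
message gets to know the sender and all nodes that the sender knew before the
step. In an \emph{acquaintance algorithm}, nodes send messages and commit only
through ports or to nodes they know.
\end{definition}

This covers the model of~\cite[Problem~6.2]{lw11}: to know a node means to have
its address, and the numbers by which a bin refers to the balls can be regarded as
part of its random bits. We will run algorithms with some of the balls absent. If
this puts a node into a state for which the algorithm prescribes no valid action,
the node does nothing.

For the rest of the paper, fix an acquaintance algorithm $\A$ and numbers
$C\geq 1$, $L\in\N$, $\lambda\in(0,1)$, and $t\in\N_0$, all of which may depend
on $n$, such that
\begin{equation}\label{eq:t}
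t\leq \log^* n-\log^* Q-9,\qquad\text{where } Q:=\frac{CL}{1-\lambda}.
\end{equation}
In particular $\log^* n\geq 9$, so $n$ is very large. Our first step is to turn a
large load into a large number of messages.

\begin{definition}[Algorithm $\A'$]
Algorithm $\A'$ runs for $T:=t+2$ rounds. In the first $t$ rounds it follows
$\A$. In round $t+1$, each committed ball sends a message to its bin, which
replies with its load. In round $t+2$, each ball that is uncommitted or was told a
load larger than $L$ sends a message through each of its $n$ ports.
\end{definition}

We fix all random bits arbitrarily. Our bounds will not depend on them, so we may
average over them at the end. Only the ports remain random. Whichever unused port
a ball picks, it leads to a uniformly random bin among those that the ball has not
yet reached through a port. We may therefore give each ball an independent,
uniformly random ordering of the bins, called its \emph{list}, and let the $j$th
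distinct port it uses lead to the $j$th bin on the list (ports used in the same
step are ordered by their numbers). The first $k$ entries of the list are the
ball's \emph{$k$-prefix}. A ball that has sent at most $k$ messages has used only
its $k$-prefix.

For a set $U$ of balls, $\A'(U)$ denotes the execution of $\A'$ in which only the
balls of $U$ and the $n$ bins take part. The nodes are not told that any balls are
missing. By $G_k(U)$ we denote the bipartite graph on $U$ and the bins that joins
each ball to the bins in its $k$-prefix. If $U$ consists of all balls, we write
$G_k$. Finally, we define \emph{quotas} $k_i$ and sizes $s_i$ by
\begin{equation*}
k_0:=\lceil 4Q\rceil,\qquad s_i:=k_{i-1}^{\,2\cdot 4^i},\qquad
k_i:=4^{s_i^2}\qquad (1\leq i\leq T).
\end{equation*}

\begin{definition}[Failures and Witnesses]\label{def:witness}
A ball \emph{exceeds its quota} in round $i\in\{1,\ldots,T\}$ if it has sent more
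than $k_i$ messages by the end of that round. A set $U$ of balls \emph{fails in
round $i$} if $i$ is the first round of $\A'(U)$ in which some ball exceeds its
quota. An \emph{$i$-witness} is a set $W$ of at most $s_i$ balls that fails in
round $i$ and lies in a single component of $G_{k_{i-1}}(W)$.
\end{definition}

If $W$ fails in round $i$, then the first $i-1$ rounds of $\A'(W)$ use only
$k_{i-1}$-prefixes, and these rounds determine how many messages each ball sends
in round $i$. Consequently,
\begin{equation}\label{eq:prefix}
\text{whether $W$ is an $i$-witness depends only on the $k_{i-1}$-prefixes of the
balls in $W$.}
\end{equation}
A witness is thus determined by at most $s_ik_{i-1}$ random choices, while it
sends more than $k_i$ messages, which is exponentially larger.

\subsection{Proof}

We begin by checking that the quotas stay small.

\begin{lemma}\label{lemma:calc}
We have $k_T\leq\log n$.
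\end{lemma}
\begin{proof}
Set $y_i:=4^{i+3}\log k_i$. For $i\geq 1$ we have $s_i^2=2^{y_{i-1}/4}$ and
$y_{i-1}\geq 4^{i+2}$, so $y_i=2^{2i+7+y_{i-1}/4}\leq 2^{y_{i-1}}$. Moreover,
$y_0\leq 64k_0\leq 320Q$, which gives $\log^* y_0\leq\log^* Q+4$.
By~\eqref{eq:t},
\begin{equation*}
\log^* k_T\leq 1+\log^* y_T\leq 1+T+\log^* y_0\leq \log^* n-2<\log^*(\log n).
\qedhere
\end{equation*}
\end{proof}

Next, we show that a node does not notice the removal of distant balls.

\begin{lemma}\label{lemma:local}
Let $W\subseteq U$, and suppose that the first $h$ steps of $\A'(U)$ and $\A'(W)$
use only $k$-prefixes. Measure distances in $G_k(U)$. Then, after $h$ steps,
\begin{itemize}
\item[(i)] in both executions each node knows only nodes within distance $2^h$,
and
\item[(ii)] a node $x$ has the same state in both executions, provided that $W$
contains all balls of $U$ within distance $2^h$ of $x$.
\end{itemize}
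\end{lemma}
\begin{proof}
Both claims hold for $h=0$. Assume them for $h$ and consider step $h+1$. A message
sent through a port travels distance one, so by~(i) every message travels distance
at most $2^h$. Its sender knows only nodes within a further distance of $2^h$,
which proves~(i) for $h+1$. Now let $W$ contain all balls of $U$ within distance
$2^{h+1}$ of $x$. Then~(ii) for $h$ applies to all nodes within distance $2^h$ of
$x$. These include $x$ and all nodes that can send to $x$ in step $h+1$. They act
identically in both executions, which proves~(ii) for $h+1$.
\end{proof}

Fix a set $S$ of $m:=\lfloor n/(2L)\rfloor$ bins. Since
$4L\leq k_0\leq k_T\leq\log n$, we have
\begin{equation}\label{eq:m}
m-k_T\geq \frac{2n}{k_0}-1-\log n\geq\frac{n}{k_0}.
\end{equation}
Let $P_S$ and $E_S$ denote probability and expectation conditioned on all
$k_T$-prefixes lying in $S$. Under $P_S$ the lists are still independent, and for
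$k\leq k_T$ each $k$-prefix is a uniformly random sequence of $k$ distinct bins of
$S$. The following lemma is the core of the proof.

\begin{lemma}\label{lemma:many}
Let $N_i$ be the number of $i$-witnesses. Then $E_S[N_i]\geq n/s_i$ for some
$i\in\{1,\ldots,T\}$.
\end{lemma}
\begin{proof}
Call a ball \emph{crowded} if, for some $i\in\{1,\ldots,T\}$, more than $s_i$
balls lie within distance $4^i$ of it in $G_{k_{i-1}}$. Let $D$ be the number of
crowded balls. Consider any outcome in which all $k_T$-prefixes lie in $S$. Delete
all crowded balls and one ball from each witness, and let $V$ be the set of
remaining balls.

We claim that no subset of $V$ fails. Otherwise, choose $U\subseteq V$ that fails
in round $i$, with $i$ as small as possible, and let $b$ exceed its quota in round
$i$ of $\A'(U)$. Let $W$ be the set of balls within distance $4^i$ of $b$ in
$G_{k_{i-1}}(U)$. It lies in a single component of $G_{k_{i-1}}(W)$, and
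$|W|\leq s_i$ because $b$ is not crowded. By the choice of $i$, neither $U$ nor
$W$ fails before round $i$. Hence Lemma~\ref{lemma:local}(ii) applies with
$k=k_{i-1}$ and $h=2(i-1)$, and $b$ exceeds its quota in round $i$ of $\A'(W)$ as
well. So $W\subseteq V$ is an $i$-witness, although we deleted a ball from every
witness. This proves the claim.

In particular, no ball sends $n>k_T$ messages in the last round of $\A'(V)$. Thus
every ball of $V$ commits to a bin of load at most $L$ in this execution. After
round $t+1$ this bin knows the ball, so by Lemma~\ref{lemma:local}(i) it has an
edge in $G_{k_T}(V)$ and therefore belongs to $S$. It follows that
$|V|\leq Lm\leq n/2$, and hence
\begin{equation}\label{eq:deletion}
D+N_1+\dots+N_T\geq n/2.
\end{equation}

It remains to bound $E_S[D]$. Fix a ball $b$ and an index $i$, and write
$k:=k_{i-1}\geq 4$ and $r:=4^i/2$, so that $s_i=k^{4r}$. Under $P_S$, a $k$-prefix
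meets a given set of $k$ bins with probability at most $k^2/m$, which is at most
$k^3/n$ by~\eqref{eq:m}. For distinct balls $b=b_0,b_1,\ldots,b_j$, the
probability that all consecutive prefixes meet is thus at most $(k^3/n)^j$. So the
expected number of balls within distance $2r$ of $b$ in $G_k$ is at most
$\sum_{j=0}^r k^{3j}\leq 2k^{3r}$. By Markov's inequality, this number exceeds
$s_i$ with probability at most $2k^{-r}\leq 2\cdot 2^{-4^i}$. Summing over $i$ and
$b$ gives $E_S[D]\leq n/4$. Now~\eqref{eq:deletion} yields
$\sum_i E_S[N_i]\geq n/4$, and the lemma follows from $\sum_i 1/s_i<1/4$.
\end{proof}

From now on, fix $i$ as in Lemma~\ref{lemma:many} and write $k:=k_{i-1}$ and
$s:=s_i$. We return to the unconditioned distribution. Let $z_1,z_2,\ldots$ be
uniformly random bins, independent of each other and of the $k$-prefixes. They
will later supply the list entries beyond the $k$-prefixes. Call an $i$-witness
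$W$ \emph{isolated} if no bin in the $k$-prefixes of its balls occurs in the
$k$-prefix of a ball outside $W$ or among $z_1,\ldots,z_{kn}$. An isolated witness
is the set of balls of a component of $G_k$, so distinct isolated witnesses share
neither balls nor bins.

\begin{lemma}\label{lemma:isolated}
The number $X$ of isolated $i$-witnesses satisfies
$P\big[X\leq n/\sqrt{k_i}\,\big]\leq e^{-n/\log^2 n}$.
\end{lemma}
\begin{proof}
Fix a set $W$ of at most $s$ balls. By~\eqref{eq:m}, all their $k$-prefixes lie in
$S$ with probability at least $((m-k)/n)^{ks}\geq k^{-ks}$. Given this event, these
prefixes are distributed as under $P_S$. Hence, by~\eqref{eq:prefix},
\begin{equation*}
P[W\text{ is an $i$-witness}]\geq k^{-ks}\,P_S[W\text{ is an $i$-witness}].
\end{equation*}
Whatever the prefixes of $W$ are, they contain at most $ks$ bins. The other
prefixes and $z_1,\ldots,z_{kn}$ avoid these bins with probability at least
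\begin{equation*}
\left(1-\frac{k^2s}{n}\right)^{n}\left(1-\frac{ks}{n}\right)^{kn}\geq 4^{-2k^2s},
\end{equation*}
where we used $k^2s\leq k_i\leq\log n$ and $1-x\geq 4^{-x}$ for $x\in[0,1/2]$.
Summing over $W$ and using $s\geq k^8\geq 6k^2$, we obtain
\begin{equation*}
E[X]\geq \frac{n}{s}\cdot k^{-ks}\cdot 4^{-2k^2s}\geq 2n\cdot 2^{-6k^2s}
\geq 2n\cdot 2^{-s^2}=\frac{2n}{\sqrt{k_i}}.
\end{equation*}

By~\eqref{eq:prefix}, $X$ is a function of the $n$ prefixes and
$z_1,\ldots,z_{kn}$. Changing the prefix of one ball destroys at most $k+1$
isolated witnesses, namely the one containing the ball and those met by its new
prefix. Changing one $z_j$ destroys at most one. Since changes can be reversed,
the same bounds hold for the increase of $X$. As $n(k+1)^2+kn\leq 2k^2n$,
Theorem~\ref{thm:bd} gives
\begin{equation*}
P\big[X\leq n/\sqrt{k_i}\,\big]\leq e^{-n/(k^2k_i)}\leq e^{-n/\log^2 n}.\qedhere
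\end{equation*}
\end{proof}

To finish, we observe that isolated witnesses behave in the real execution just as
they do on their own.

\begin{theorem}\label{thm:main}
Let $C\geq 1$, $L\in\N$, $\lambda\in(0,1)$, and $t\in\N_0$ satisfy
$t\leq\log^* n-\log^*\frac{CL}{1-\lambda}-9$. For every acquaintance algorithm,
the probability that all of the following hold at the end of round $t$ is at most
$2e^{-n/\log^2 n}$:
\begin{itemize}
\item[(i)] the balls have sent at most $Cn$ messages in total;
\item[(ii)] no ball has sent more than $\lambda n$ messages;
\item[(iii)] all balls have committed, and no bin has load larger than $L$.
\end{itemize}
\end{theorem}
\begin{proof}
Call the execution of $\A'$ on all balls \emph{cheap} if the balls send at most
$(C+1)n$ messages in total and at most $\lambda n+1$ each. Conditions (i)--(iii)
imply that it is cheap, so it suffices to bound the probability of this event.

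We generate the execution from the $k$-prefixes and the sequence $z_1,z_2,\ldots$,
serving the balls in a fixed order within each step. Whenever a ball needs a list
entry that has not been determined yet, we read further terms of the sequence,
discard those already on its list, and append the first one that is not. This
gives the execution its correct distribution.

First we show that a cheap execution rarely reads more than $kn$ terms. Put
$\xi_j:=0$ if $z_j$ is read for a list of length at most $\lambda n$ and is
discarded, and $\xi_j:=1$ otherwise. Given the prefixes and $z_1,\ldots,z_{j-1}$,
we have $\xi_j=1$ with probability at least $1-\lambda$. So
$\sum_{j\leq kn}\xi_j$ stochastically dominates a binomial variable with $kn$
trials and mean $(1-\lambda)kn\geq 2(C+1)n$. If the execution is cheap and reads
more than $kn$ terms, then every $z_j$ with $j\leq kn$ and $\xi_j=1$ is appended to
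a list, so the sum is at most $(C+1)n$. By Theorem~\ref{thm:bd}, applied to the
binomial variable, this has probability at most $e^{-8n/k}\leq e^{-n/\log^2 n}$.

Now suppose that at most $kn$ terms are read. Let $W$ be an isolated $i$-witness,
and let $B$ be the set of bins in its $k$-prefixes. No port used by a ball outside
$W$ leads to $B$, and all ports used in the first $i-1$ rounds of $\A'(W)$ do lead
to $B$. By induction on the steps of these rounds, no message passes between
$W\cup B$ and the other nodes, no node on either side knows a node on the other,
and the nodes of $W\cup B$ have the same states as in $\A'(W)$. Hence some ball of
$W$ has sent more than $k_i$ messages by the end of round $i$. As isolated
witnesses are disjoint, the balls send at least $Xk_i$ messages in total. If
$X>n/\sqrt{k_i}$, this is more than $\sqrt{k_i}\,n\geq k_0n>(C+1)n$.

Thus a cheap execution reads more than $kn$ terms or has $X\leq n/\sqrt{k_i}$.
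Together with Lemma~\ref{lemma:isolated}, this proves the theorem.
\end{proof}

The theorem of Lenzen and Wattenhofer is a special case, with $\BO(1)$ in place of
their $o(\log^* n)$.

\begin{corollary}\label{coro:lw}
Let $L\in\N$, and suppose that an acquaintance algorithm w.h.p.\ sends $\BO(n)$
messages in total and $\polylog n$ per node, of any size. Then w.h.p.\ it runs for
more than $\log^* n-\log^* L-\BO(1)$ rounds or produces a load larger than $L$. In
particular, if it w.h.p.\ terminates within this number of rounds, its maximum
load exceeds $L$ w.h.p.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\lambda=1/2$ and a constant $C$ for which (i)
and (ii) hold w.h.p., and note that $\log^*(2CL)\leq\log^* L+\BO(1)$.
\end{proof}

\subsection{Generalizations}

Theorem~\ref{thm:main} allows each ball $\lambda n$ messages, so it includes the
extension sketched in~\cite[Corollary~6.13]{lw11}. It also allows $C$ to grow with
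$n$. For constant $L$ and $\lambda$, an algorithm that sends $\BO(\ell n)$ messages
therefore needs $\log^* n-\log^*\ell-\BO(1)$ rounds. Up to an additive constant,
this is the running time given in~\cite[Corollary~7.6]{lw11} for
$\ell\in\BO(\log n)$.

In Definition~\ref{def:model}, an address serves only for contacting a node. One
may also let the address of a bin reveal which port leads to it, so that a ball's
new ports avoid all bins it knows. Theorem~\ref{thm:main} then holds with (ii)
replaced by the condition that no ball knows more than $\lambda n$ bins. The proof
needs three changes.
\begin{enumerate}
\item A new port leads to the first unknown bin on the list, and terms $z_j$ are
discarded if the ball knows them. The port numbers revealed by addresses are drawn
uniformly from the unassigned ones, using additional random bits.
\item A ball exceeds its quota in round $i$ if the number of bins it knows before
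the round, plus the number of messages it sends in the round, is larger than $k_i$.
A ball that respects its quotas up to round $i$ then still uses only its
$k_i$-prefix.
\item The offending ball of an $i$-witness knows at most $ks\leq k_i/2$ bins, so it
sends more than $k_i/2$ messages. This suffices, as $\sqrt{k_i}/2>C+1$.
\end{enumerate}
If every node sends and receives $\polylog n$ messages, a ball knows only
$(\polylog n)^{2t}=n^{o(1)}$ bins after $t$ rounds. Hence Corollary~\ref{coro:lw}
holds in this variant as well.

Finally, our model lets bins write to other bins whose addresses they have learned,
but it does not give them random ports to each other. That further extension, which
is sketched separately in~\cite[Corollary~6.12]{lw11}, is not covered by our
argument.

\end{document}
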